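\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Black Hole Hair and Shadow in Symmergent Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmergent gravity is an $R+R^2$ theory whose quadratic coefficient $c_O$ counts bosons minus fermions. Its known black holes either have constant curvature or solve the field equations only to first order. We study the full static, spherically symmetric equations for $c_O>0$, where the usual no-hair arguments fail. For a cosmological constant $\Lambda>0$ we prove that Schwarzschild--de Sitter is the only solution between two regular horizons if $G_Nc_O\Lambda\ge1/(12\pi)$, with no restriction on the amplitude of the hair. This threshold is sharp: hairy black holes exist for all $1/(20\pi)<G_Nc_O\Lambda<1/(12\pi)$, and also for all small $\Lambda>0$. For $\Lambda\le0$ every regular horizon extends to a global exterior. At $\Lambda=0$ the hairy exteriors share a universal curvature tail, none is asymptotically flat, and their apparent shadow radius grows logarithmically with distance.
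\end{abstract}
\maketitle

\section{Introduction}

Whether a black hole (BH) can reveal the quantum fields that induce gravity depends on which BHs the induced theory admits. Symmergent gravity \cite{demir} makes this question concrete, because its $R^2$ coefficient $c_O$ is proportional to the difference $n_B-n_F$ between the numbers of bosons and fermions. {\c C}imdiker, Demir and {\"O}vg{\"u}n \cite{CDO} obtained a static BH in this theory and computed its shadow. Their metric is the Kottler, or Schwarzschild--(anti-)de Sitter, metric. Its rotating and charged extensions \cite{rot,charged} also have constant scalar curvature, so that $c_O$ enters only through effective constants. Variable-curvature solutions, which we call hairy, have been constructed to first order about Schwarzschild \cite{nguyen,flat,spin} and treated as asymptotically flat for both signs of $c_O$.

For $c_O<0$, hair is excluded by classical arguments \cite{whitt,MW,SK}. For $c_O>0$ the scalar mode is tachyonic and its potential is unbounded below. The theorems for nonnegative or convex potentials \cite{CJS,TMN,BL} then do not apply. The closest work on this situation concerns scalar fields near the top of a quartic potential in de Sitter space. Torii, Maeda and Narita \cite{TMN} found hairy BHs numerically. Gregory, Moss and Oshita \cite{GMO} computed the linear thresholds in the de Sitter and Nariai limits and followed them numerically. As they point out, a linear threshold does not exclude solutions of large amplitude.

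In this work we go beyond both constant curvature and linearization. We express the results through the constant $a=1-8\pi G_Nc_O\Lambda$ of Ref.~\cite{CDO}. Our main result is that, for $c_O>0$, the Kottler BH with a cosmological horizon is unique for $0<a\le1/3$, and that $1/3$ cannot be increased. Hair exists throughout $1/3<a<3/5$, which includes the value $a=1/2$ used in the plots of Ref.~\cite{CDO}. For $a\ge1$ we classify all static spherical BHs without imposing any asymptotic condition. At $a=1$ we find their nonlinear far field, which differs from the first-order one.

The paper is arranged as follows. Section II sets out the theory. Section III contains the uniqueness and existence proofs. Section IV treats the physical properties of the solutions, and Sec.~V their shadows. Section VI concludes.

\section{Symmergent Gravity}

\subsection{Curvature Sector}

In signature $(-,+,+,+)$, the vacuum Lagrangian is $f(R)/(16\pi G_N)$ with
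\begin{equation}
f(R)=R-\pi G_Nc_OR^2-2\Lambda,\qquad F=\frac{df}{dR}=1-2\pi G_Nc_OR .
\end{equation}
We assume throughout that $F>0$, so that the effective Newton constant is positive. We define
\begin{equation}
k^2=\frac{1}{6\pi G_Nc_O},\qquad a=1-8\pi G_Nc_O\Lambda,\qquad\text{so that}\quad \Lambda=\tfrac34k^2(1-a).
\end{equation}
Reference \cite{CDO} solves the trace-free field equations, which do not contain $\Lambda$. Its integration constant $a$ is the coupling just defined, and the action without vacuum energy has $a=1$. The trace equation reads
\begin{equation}\label{trace}
\Box F=-k^2(F-a),\qquad R=4\Lambda-3k^2(F-a).
\end{equation}
The spherical solutions with $F=a$ are the Kottler metrics, among which we count the Nariai limit.

Two cases are immediate. Integrate (\ref{trace}) with the measure $\sqrt{-g}\,d^3x$ over a static region between two horizons, first as it stands and then after multiplying by $F-a$. This gives $\int(F-a)=0$ and $\int|\nabla F|^2=k^2\int(F-a)^2$. So no such region exists for $a\le0$, and $F=a$ if $c_O<0$. From now on $c_O>0$ and $a>0$.

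\subsection{Einstein Frame}

The metric $\tilde g=Fg$ obeys $\tilde R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+V\tilde g_{\mu\nu}$ and $\tilde\Box\phi=V_\phi$ \cite{whitt}, where
\begin{equation}\label{pot}
X=\frac Fa=e^{\sqrt{2/3}\,\phi},\qquad V=\frac{RF-f}{2F^2}=\frac{3k^2}{4a}\left(\frac2X-\frac1{X^2}-a\right).
\end{equation}
The only critical point of $V$ is a maximum at $\phi=0$, with $V=\Lambda/a$ and $V_{\phi\phi}=-k^2/a$.

\section{Spherically Symmetric BH Solutions}

We write a general static spherical metric as
\begin{equation}\label{metric}
g=\frac1F\left[-A(x)\,dt^2+\frac{dx^2}{A(x)}+r(x)^2d\Omega^2\right].
\end{equation}
A horizon is a zero of $A$ up to which $A$, $\phi$ and $r>0$ are smooth. The metric is regular there in Eddington--Finkelstein coordinates. With a prime for $d/dx$, the field equations are \cite{bronnikov}
\begin{align}
(r^2A\phi')'&=r^2V_\phi, \label{e1}\\
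r''&=-\tfrac12r\phi'^2, \label{e2}\\
(r^2A')'&=-2r^2V,\qquad (Arr')'=1-r^2V. \label{e3}
\end{align}
Given (\ref{e2}), the pair (\ref{e3}) is equivalent to
\begin{align}
(r^4h')'&=-2,\qquad h=A/r^2, \label{e4}\\
\frac{A'r'}{r}+\frac{Ar'^2}{r^2}-\tfrac12A\phi'^2+V-\frac1{r^2}&=0. \label{con}
\end{align}
Equations (\ref{e1}), (\ref{e2}) and (\ref{e4}) make the left side of (\ref{con}) constant. It therefore suffices to impose (\ref{con}) at one point.

\subsection{Absence of Hair for $a\le1/3$}

We differentiate the scalar equation and combine the result with adjustable multipliers, in the spirit of the rigidity method of Bidaut-V{\'e}ron and V{\'e}ron \cite{BVV}. Here the combination serves as a barrier.

Choose the unit of length so that $k^2=a$. Put $\tau=\ln X$ and $p=\tau'$, and define
\begin{equation}
\Sigma=\tfrac23V_\tau=\frac{1-X}{X^2},\qquad K=Ap^2,\qquad D=Ap',\qquad U=Ap\,\frac{r'}{r}.
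\end{equation}
Equation (\ref{e1}) becomes
\begin{equation}\label{sc}
(r^2Ap)'=r^2\Sigma,\qquad\text{or}\qquad A'p=\Sigma-D-2U .
\end{equation}
Differentiate the second form, and use $A''+2A'r'/r=-2V$ and $r''/r=-\frac34p^2$. Eliminating $A'p$ with (\ref{sc}) gives
\begin{align}
Ap\,D'&=D(D-\Sigma)+K(\Sigma_\tau+2V)+\tfrac32K^2+2U^2,\\
Ap\,K'&=K(\Sigma+D-2U).
\end{align}
For any functions $q(\tau)$ and $\gamma(\tau)$, set
\begin{equation}
Z=D+qK+\gamma .
\end{equation}
At a zero of $Z$ we may substitute $D=-qK-\gamma$, and we obtain
\begin{equation}\label{key}
Ap\,Z'=2\left(U-\tfrac12qK\right)^2+\beta_2K^2+\beta_1K+\beta_0,
\end{equation}
where
\begin{equation}
\beta_2=\tfrac32+q_\tau-\tfrac12q^2,\qquad
\beta_1=\Sigma_\tau+2V+2q\Sigma+\gamma_\tau+q\gamma,\qquad
\beta_0=\gamma(\gamma+\Sigma).
\end{equation}

We now choose
\begin{equation}
q=\frac{27}{2(8+X^2)},\qquad \gamma=\frac{(1-X)^3}{12X^2},
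\end{equation}
and abbreviate $\sigma=(1-X)^2/X^2$. Since $d/d\tau=X\,d/dX$, we have
\begin{equation}
\Sigma_\tau+2V=\frac{1-3a}{2}-\frac{7-X}{2}\,\Sigma,\qquad \gamma_\tau=-\frac{X+2}{12}\,\sigma .
\end{equation}
The coefficients in (\ref{key}) become
\begin{align}
\beta_2&=\frac{3(4X^4-8X^2+13)}{8(8+X^2)^2}>0,\qquad
\beta_0=\frac{\sigma^2(X^2-2X+13)}{144},\\
\beta_1&=\frac{1-3a}{2}+\bar\beta_1,\qquad
\bar\beta_1=-\frac{\sigma\,(2X^3+16X^2-29X+29)}{24(8+X^2)} .
\end{align}
Thus $4\beta_0\beta_2-\bar\beta_1^2=\sigma^2\Pi/[576(8+X^2)^2]$, where, with $z=X-1$,
\begin{align}
\Pi&=6(X^2-2X+13)(4X^4-8X^2+13)-(2X^3+16X^2-29X+29)^2\nonumber\\
&=20z^6+8z^5-136z^4+684z^3+333z^2-324z+324 .
\end{align}
This polynomial is positive for all $X>0$. For $z\ge0$, both $333z^2-324z+324$ and $20z^3-136z+684$ are positive. For $-1<z<0$, the negative terms total at most $828|z|^3$, while the last three terms total at least $981|z|^3$.

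It follows that $\beta_2K^2+\bar\beta_1K+\beta_0>0$ for $K>0$. This includes $X=1$, where $\bar\beta_1=\beta_0=0$. Hence, for $a\le1/3$,
\begin{equation}\label{barrier}
A>0,\quad p>0,\quad Z=0\qquad\Longrightarrow\qquad Z'>0 .
\end{equation}

Suppose now that $\phi$ is not constant between two horizons. Let $(x_1,x_2)$ be a maximal subinterval of the static region on which $p\ne0$. Reversing $x$ if necessary, we take $p>0$. The function $r^2Ap$ is positive inside this interval and vanishes at its ends. By (\ref{sc}) its derivative has the sign of $1-X$, and $X$ is increasing. Therefore $X(x_1)<1<X(x_2)$.

Each end is either a horizon, where $Z=\gamma$, or a zero of $p$, where $Z=\Sigma+\gamma$. Both expressions have the sign of $1-X$, so $Z(x_1)>0>Z(x_2)$. At the first zero of $Z$ in between we have $Z'\le0$, which contradicts (\ref{barrier}). We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $c_O>0$ and $0<a\le1/3$. Every static spherical solution with $F>0$ on a static region bounded by two horizons has $R=4\Lambda$ and is a Kottler metric.}

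\subsection{Hairy BHs with a Cosmological Horizon}

Let $0<a<1$ and put $\nu=k^2/\Lambda=4/[3(1-a)]$. The threshold $a=1/3$ is $\nu=2$. We first reduce the field equations to one equation for $\phi$, with the horizons placed at $x=0$ and $x=1$.

Given $\eta>0$ and a small $\phi\in C^1[0,1]$, define $\varrho$ and $\hat h$ by the linear problems
\begin{equation}
\varrho''=-\tfrac12\varrho\phi'^2,\quad \varrho(0)=\eta,\quad\varrho'(0)=1;\qquad
(\varrho^4\hat h')'=-2,\quad \hat h(0)=\hat h(1)=0 .
\end{equation}
Put $P=\varrho^4\hat h$, $r=\ell\varrho$ and $A=P/r^2$. Then (\ref{e2}) and (\ref{e4}) hold for every constant $\ell$. The constraint (\ref{con}) at $x=0$ fixes this constant:
\begin{equation}
\ell^2\eta^2\,V(\phi(0))=1-P'(0)/\eta .
\end{equation}
The only remaining equation is
\begin{equation}\label{red}
\mathcal F(\phi,\nu,\eta)\equiv(P\phi')'-\ell^2\varrho^2V_\phi=0 .
\end{equation}
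The scale $k$ cancels from $\mathcal F$. The function $P/[x(1-x)]$ is positive and depends smoothly, in $C^1$, on $(\phi,\eta)$. So $\mathcal F$ is a smooth map into $C[0,1]$ for $\phi$ near zero in the Banach space
\begin{equation}
\mathcal X=\{\phi\in C^1[0,1]:\ x(1-x)\phi'\in C^1[0,1]\}.
\end{equation}
Any zero of $\mathcal F$ is smooth on $[0,1]$, as one sees by iterating $\phi'=P^{-1}\int_0^xr^2V_\phi$.

The choice $\phi=0$ gives the Kottler BH, with
\begin{equation}
\varrho=x+\eta,\qquad P=\frac{x(1-x)(x+\eta)(x+1+3\eta)}{3\eta^2+3\eta+1},\qquad \ell^2V(0)=\frac{3}{3\eta^2+3\eta+1}.
\end{equation}
In particular $\ell^2>0$ for small $\phi$. The linearization of (\ref{red}) is
\begin{equation}\label{SL}
-\left[x(1-x)(x+\eta)(x+1+3\eta)\chi'\right]'=3\nu(x+\eta)^2\chi .
\end{equation}
The operator $\chi\mapsto(P\chi')'$ from $\mathcal X$ to $C[0,1]$ has the constants as its kernel and the functions of zero mean as its range. The linearized operator differs from it by a compact term, so it is Fredholm of index zero.

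Equation (\ref{SL}) is a Sturm--Liouville problem of Legendre type. Its eigenvalues $0=\nu_0<\nu_1(\eta)<\cdots$ are simple and continuous in $\eta$, and they are the min-max values of its Rayleigh quotient over $C^1[0,1]$. The $n$th eigenfunction $\chi_n$ has $n$ simple zeros and does not vanish at the ends.

We need the behaviour of $\nu_n$ in two limits. The limiting values appear in Refs.~\cite{TMN,GMO}. As $\eta\to\infty$, the weights in (\ref{SL}), divided by $3\eta^2$, tend to $x(1-x)$ and $1$, uniformly in ratio. Hence
\begin{equation}\label{lim1}
\lim_{\eta\to\infty}\nu_n(\eta)=n(n+1).
\end{equation}

For $\eta\to0$, put $I_1=\int_0^1x^2(1-x^2)\chi'^2dx$ and $I_0=\int_0^1x^2\chi^2dx$. The operator $-x^{-2}\partial_x\,x^2(1-x^2)\partial_x$ preserves the even polynomials, which are dense, and it maps $x^{2n}$ to $2n(2n+3)x^{2n}$ plus lower terms. So the min-max values of $y=I_1/I_0$ are $2n(2n+3)$. Integrating $[x(1-x^2)\chi^2]'$ and using Young's inequality gives $\int\chi^2\le6I_0+4I_1$. For $\eta\le1$ we also have $(x+\eta)^2\le x^2+3\eta$. The Rayleigh quotient of (\ref{SL}) is therefore at least $y/[3(1+18\eta+12\eta y)]$, which increases with $y$. Hence
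\begin{equation}\label{lim2}
\liminf_{\eta\to0}\nu_n(\eta)\ge\tfrac23n(2n+3).
\end{equation}

Now fix $n\ge1$ and a coupling $\nu_*$ strictly between the values (\ref{lim1}) and (\ref{lim2}). Choose $\eta_1<\eta_2$ with $\nu_n(\eta_1)>\nu_*>\nu_n(\eta_2)$. Following Crandall and Rabinowitz \cite{CR}, consider
\begin{equation}
\epsilon^{-1}\mathcal F(\epsilon\chi,\nu,\eta)=0,\qquad\chi(0)=1 .
\end{equation}
This system extends smoothly to $\epsilon=0$, where $(\chi_n,\nu_n)$ solves it. Its derivative in $(\chi,\nu)$ is invertible there. Indeed, the eigenvalue is simple, and pairing with $\chi_n$ shows that $\varrho^2\chi_n$ is not in the range of the symmetric linearized operator.

The implicit function theorem gives solutions for all $\eta\in[\eta_1,\eta_2]$ and all small $|\epsilon|$. Their coupling $\nu_n(\eta,\epsilon)$ is continuous and reduces to $\nu_n(\eta)$ at $\epsilon=0$. By the intermediate value theorem, for each small $\epsilon$ it equals $\nu_*$ at some $\eta$. Since $r'>0$, the horizon at $x=0$ is the BH horizon. Since $\chi$ is $C^1$-close to $\chi_n$, it has $n$ simple zeros.

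\medskip\noindent{\bf Theorem 2.} {\it Let $c_O>0$ and $n(n+1)<k^2/\Lambda<\frac23n(2n+3)$ for some $n\ge1$. For every sufficiently small $\epsilon\ne0$ there is a smooth solution with a BH horizon and a cosmological horizon, such that $\phi=\epsilon$ on the BH horizon and $R-4\Lambda$ changes sign exactly $n$ times between the horizons.}
\medskip

Consecutive intervals overlap for $n\ge5$. Hairy BHs therefore exist for every $a$ in
\begin{equation}\label{windows}
\mathcal W=\left(\tfrac13,\tfrac35\right)\cup\left(\tfrac79,\tfrac67\right)\cup\left(\tfrac89,\tfrac{25}{27}\right)\cup\left(\tfrac{14}{15},\tfrac{21}{22}\right)\cup\left(\tfrac{43}{45},1\right).
\end{equation}
The first interval shows that Theorem 1 is sharp.

\subsection{Hairy BHs without a Cosmological Horizon}

For $a\ge1$ the function $W=-V$ is nonnegative. Hair of this kind has been found numerically for other potentials in anti-de Sitter space \cite{TMN2}. Here we treat arbitrary horizon data, including the case $\Lambda=0$.

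Place a horizon at $x=0$, with $r=r_h$, $\phi=\phi_h$ and $A'=2\kappa$. The constraint gives $2\kappa r_hr'(0)=1+r_h^2W(\phi_h)$. So the horizon is nondegenerate, and $\kappa>0$ only fixes the normalization of $t$. Given $\phi'$, Eqs.~(\ref{e2}) and (\ref{e4}) determine $r$ and $A$, and $A$ has a simple zero at $x=0$. For small $\delta$, the map $\phi'\mapsto(r^2A)^{-1}\int_0^xr^2V_\phi$ is a contraction on a ball of $C[0,\delta]$. Each pair $(r_h,\phi_h)$ thus gives a unique local solution, which is smooth by iteration.

By (\ref{e3}),
\begin{equation}\label{mono}
Arr'=\int_0^x(1+r^2W)\,dx\ge x,\qquad r^2A'=2\kappa r_h^2+2\int_0^xr^2W\,dx>0,
\end{equation}
so $r$ and $A$ increase. The energy $E=\frac12A\phi'^2+W$ satisfies $E'=-(\frac12A'+2Ar'/r)\phi'^2\le0$. This bounds $W$, and it bounds $\phi'$ away from the horizon. Since $r$ is concave, all variables stay finite on bounded intervals, and the solution exists for all $x\ge0$. If $r$ were bounded, (\ref{mono}) would give $A=O(x^2)$ and then $r'\ge c/x$ for some $c>0$, a contradiction. Hence $r\to\infty$.

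Let a dot denote $d/ds$, where $ds=dx/\sqrt A$. Define $N=\sqrt A$, $Y=Nr^2$, the positive rates $H_1=\dot N/N$ and $H_2=\dot r/r$, and $H=H_1+2H_2=\dot Y/Y$. The field equations become
\begin{align}
&\ddot\phi+H\dot\phi+W_\phi=0,\qquad \dot E=-H\dot\phi^2, \label{s1}\\
&\frac{d}{ds}(YH_1)=YW,\qquad \frac{d}{ds}(YH_2)=Y(r^{-2}+W), \label{s2}\\
&2H_1H_2+H_2^2=r^{-2}+E. \label{s3}
\end{align}
They imply
\begin{equation}\label{ray}
H^2\ge3(r^{-2}+E),\qquad \dot H=-H_1^2-2H_2^2+W-\dot\phi^2\le-\tfrac13H^2+W-\dot\phi^2 .
\end{equation}
So $H$ is bounded away from the horizon. Since $r\to\infty$, the range of $s$ is infinite.

Let $E_\infty=\lim E$. If $E_\infty=0$, then $W\to0$ and $\phi\to0$. If $E_\infty>0$, then $H\ge\sqrt{3E_\infty}$, and (\ref{s1}) gives $\int\dot\phi^2ds<\infty$. In this case $\phi$ is bounded below, because $W\to\infty$ as $\phi\to-\infty$. It is also bounded above, because $Y\dot\phi$ decreases wherever $\phi>0$, while $\dot\phi$ is bounded and $Y$ grows at least at a fixed exponential rate. Then $\ddot\phi$ is bounded, so $\dot\phi\to0$. Integrating (\ref{s1}) over $[s,s+1]$ gives $W_\phi\to0$, and again $\phi\to0$.

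\medskip\noindent{\bf Theorem 3.} {\it Let $c_O>0$ and $a\ge1$. The static spherical BHs with $F>0$ are in one-to-one correspondence with the pairs $(r_h,\phi_h)\in(0,\infty)\times\mathbb R$. Each has a smooth exterior extending to infinite distance, with no further horizon and with $R\to4\Lambda$. It is a Kottler BH exactly when $\phi_h=0$.}
\medskip

Table \ref{tab} collects these results.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|}
\hline
$a$ & $\Lambda$ & Static spherical BHs for $c_O>0$\\
\hline
$0<a\le1/3$ & $+$ & Kottler only (Theorem 1)\\
$a\in\mathcal W$ & $+$ & Kottler and a continuum of hairy BHs (Theorem 2)\\
$a=1$ & $0$ & two-parameter family; only Schwarzschild is asymptotically flat (Theorems 3, 4)\\
$a>1$ & $-$ & two-parameter family with $R\to4\Lambda$ (Theorem 3)\\
\hline
\end{tabular}
\caption{The BH solutions according to $a$. For $\Lambda>0$ a regular cosmological horizon is required.}
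\label{tab}
\end{table}

\section{Physical Properties of the BH Solutions}

The surface gravity is unchanged by a regular static conformal factor \cite{JK}, so the Hawking temperature is $T=\kappa/2\pi$. The physical horizon area is $4\pi r_h^2/F$, so the Wald entropy \cite{wald} is $\pi r_h^2/G_N$.

We now determine the far field for $a=1$ and $\phi_h\ne0$. We use a corrected energy, as is done for oscillating scalar fields in cosmology \cite{rendall}. We have $W=\frac12k^2\phi^2+O(\phi^3)$ and $E\to0$, while $E>0$ by uniqueness for (\ref{s1}). Define
\begin{equation}
\omega=\phi\dot\phi=O(E),\qquad u=W-\tfrac12\phi W_\phi=O(E^{3/2}),
\end{equation}
so that $\dot\omega=\dot\phi^2-\phi W_\phi-H\omega$. Equation (\ref{ray}) gives $H\to0$, $E=O(H^2)$ and $\dot H=O(H^2)$. It also gives
\begin{equation}
\frac{d}{ds}\left(H+\tfrac12\omega\right)\le-\tfrac13H^2+u-\tfrac12H\omega=-\tfrac13H^2+O(H^3).
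\end{equation}
Hence $H=O(1/s)$. The first inequality in (\ref{ray}) then gives $r\ge cs$ for some $c>0$.

The corrected energy $J=Y(E+\frac12H\omega)=YE\,[1+O(H)]$ obeys
\begin{equation}
\dot J=Y\left(Hu+\tfrac12\dot H\omega\right)=O(s^{-2})\,J .
\end{equation}
So $YE$ tends to a finite limit $J_\infty>0$. Next, (\ref{s2}) yields
\begin{equation}
\frac{d}{ds}\left(YH_1+\tfrac14Y\omega\right)=\tfrac12Y(E+u)\longrightarrow\tfrac12J_\infty .
\end{equation}
Since $Y\omega$ is bounded and $YH_1=r^2\dot N$, we conclude that
\begin{equation}\label{Ndot}
r^2\dot N\sim\tfrac12J_\infty s .
\end{equation}

The constraint (\ref{s3}) reads $\dot r^2+2r\dot rH_1=1+r^2E$, and $r^2E=O(1/N)$ is bounded. Thus $r=O(s)$, and (\ref{Ndot}) forces $N\to\infty$. Then $r^2E\to0$ and $rH_1=O(s/(rN))\to0$, so $\dot r\to1$. Using (\ref{Ndot}) once more, we find
\begin{equation}\label{NE}
N\sim\tfrac12J_\infty\ln(kr),\qquad E\sim\frac{J_\infty}{Nr^2}\sim\frac{2}{r^2\ln(kr)} .
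\end{equation}
The constant $J_\infty$ has cancelled from $E$. Finally, let $\vartheta$ be the polar angle of the vector $(k\phi,-\dot\phi)$, whose squared length is asymptotic to $2E$. By (\ref{s1}), $\dot\vartheta=k+O(H)+O(\phi)$. By (\ref{trace}), $R=-\sqrt6\,k^2\phi+O(\phi^2)$. This proves the following.

\medskip\noindent{\bf Theorem 4.} {\it Let $c_O>0$ and $\Lambda=0$. For every static spherical BH with $F>0$ other than Schwarzschild, as $r\to\infty$,}
\begin{equation}
-g_{tt}\sim\tfrac14J_\infty^2\ln^2(kr),\qquad
R=-\frac{2\sqrt6\,k}{r\sqrt{\ln(kr)}}\,\big[\cos\vartheta+o(1)\big],\qquad\frac{d\vartheta}{dr}\to k .
\end{equation}

The amplitude of the curvature tail depends only on $c_O$ and $G_N$, and not on the horizon data. The norm of the static Killing vector is unbounded, so none of these BHs is asymptotically flat. The first-order solution of Refs.~\cite{flat,spin} has a $\cos(kr)/r$ tail of adjustable amplitude and a bounded lapse. That approximation is therefore not uniform in $r$, however small the hair is at the horizon.

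\section{Black Hole Shadow in Symmergent Gravity}

Light rays are insensitive to the factor $1/F$ in (\ref{metric}). A photon of energy $\mathcal E$ and angular momentum $\mathcal L$ obeys $(dx/d\lambda)^2=\mathcal E^2-\mathcal L^2h(x)$, where $\lambda$ is an affine parameter of $\tilde g$. Integrating (\ref{e4}) from the BH horizon gives
\begin{equation}
r^4h'=2(x_p-x),\qquad x_p=\kappa r_h^2 .
\end{equation}
This first integral is known for general scalar potentials \cite{bronnikov}. It shows that each of our BHs has exactly one photon sphere, located at $x_p$, and that it is unstable. The critical impact parameter, and the angular radius of the shadow for a static observer at $x_o$ \cite{perlick}, are
\begin{equation}\label{shadow}
\frac1{b_{\rm cr}^2}=h(x_p)=\int_0^{x_p}\frac{2(x_p-x)}{r^4}\,dx,\qquad \sin^2\Theta=b_{\rm cr}^2\,h(x_o).
\end{equation}

By (\ref{e2}), $r$ lies above its chord from $r_h$ to $r_p=r(x_p)$. Inserting the chord into (\ref{shadow}) gives
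\begin{equation}\label{test}
(2\pi T\,b_{\rm cr})^2\ge\frac{3r_p^2}{r_h(r_h+2r_p)} .
\end{equation}
Equality requires $\phi'=0$ on $[0,x_p]$, and so holds only for Kottler. The relation contains neither $c_O$ nor $\Lambda$, and it does not depend on the normalization of $t$. It separates every hairy BH of Theorems 2 and 3 from the constant-curvature ones.

For $a\ge1$ we can also compare with the Schwarzschild BH of the same entropy, for which $h_S=(1-r_h/r)/r^2$. Related bounds for asymptotically flat BHs are discussed in Refs.~\cite{LL,hod}. The ratio $\zeta=H_2/H_1$ vanishes at the horizon. For a hairy BH, (\ref{s2}) and (\ref{s3}) give
\begin{equation}
\frac{d\ln(2+\zeta)}{d\ln r}=\frac{1+r^2W(1-\zeta)}{1+r^2E}<1,\qquad\text{so}\qquad \zeta<\frac{2(r-r_h)}{r_h}.
\end{equation}
Because $d\ln h/d\ln r=2/\zeta-2$, the ratio $h/h_S$ increases strictly with $r$, and $r_p>3r_h/2$. An observer at $r_o\ge r_p$ therefore finds
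\begin{equation}
\sin^2\Theta=\frac{h(r_o)}{h(r_p)}\ge\frac{h_S(r_o)}{h_S(r_p)}>\frac{h_S(r_o)}{h_S(3r_h/2)}=\sin^2\Theta_S .
\end{equation}
The shadow is thus larger than the Schwarzschild shadow seen from the same $r_o$. Note that $r$ is $\sqrt F$ times the physical areal radius.

At $\Lambda=0$, Eqs.~(\ref{NE}) and (\ref{shadow}) give the apparent radius
\begin{equation}
r_o\sin\Theta=b_{\rm cr}N(r_o)\sim\tfrac12b_{\rm cr}J_\infty\ln(kr_o).
\end{equation}
This diverges with distance for every nonzero amount of hair, whereas the Schwarzschild value tends to $3\sqrt3\,r_h/2$.

\section{Conclusion}

We have studied the static spherical BHs of symmergent gravity with a boson excess, using the full nonlinear equations. With a cosmological horizon, the constant-curvature BH of Ref.~\cite{CDO} is unique for $0<a\le1/3$, and hair appears as soon as $a$ exceeds $1/3$. For $a\ge1$, the constant-curvature BHs are the $\phi_h=0$ members of a two-parameter family that contains all static spherical BHs. Without vacuum energy, the hairy members have a universal curvature tail and a logarithmically growing lapse and apparent shadow radius.

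Several questions remain open. We have not decided whether hair exists in the four closed intervals of $1/3<a<1$ that lie outside the set (\ref{windows}). We have not followed the solutions beyond the cosmological horizon, where a tachyonic field is expected to grow \cite{BHR}. We also make no claim of stability. The scalar mode is tachyonic for $c_O>0$, and the analogous hair of Ref.~\cite{TMN} is unstable. It would be interesting to learn whether the threshold $a=1/3$ survives charge and rotation.

\end{document}
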